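\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}{\par\noindent{\sl Proof}: }{\hfill{\it q.e.d.}\par\medskip}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\p}{\mathfrak p}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fa}{\mathfrak a}
\newcommand{\U}{\mathcal U}
\newcommand{\ot}{\otimes}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\ad}{\mathop{\rm ad}\nolimits}
\newcommand{\Sym}{\mathop{\rm Sym}\nolimits}
\newcommand{\cop}{{\rm cop}}
\newcommand{\bic}{\mathbin{\triangleright\!\!\!\blacktriangleleft}}

\begin{document}

\begin{center}
{\large\bf BICROSSPRODUCT STRUCTURE OF DEFORMED\\
CAYLEY--KLEIN ALGEBRAS OF ARBITRARY CURVATURE,\\
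AND A CRITERION FOR GENERAL DEFORMATIONS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The standard deformation of the Cayley--Klein algebras $so_{\om_1\dots\om_N}(N+1)$ is studied for all $N$ and all values of the parameters, including non-zero curvature $\om_1$. It is a bicrossproduct of an undeformed enveloping algebra and a non-trivial commutative Hopf algebra exactly when some $\om_m$ vanishes. The action and coaction are given in closed form. The result follows from a necessary and sufficient condition which applies to every formal deformation of the enveloping algebra of a finite-dimensional Lie algebra.
\end{abstract}

\section{Introduction}

Quantum deformations of non-semisimple Lie algebras can be obtained by contracting the Drinfel'd--Jimbo algebras \cite{Dr,Ji}, provided that the deformation parameter is suitably rescaled \cite{CGST}. Classically, an \.In\"on\"u--Wigner (IW) contraction always produces a semidirect sum with an abelian ideal. The corresponding construction for Hopf algebras is Majid's bicrossproduct \cite{Maj}, but contractions do not always produce one. The $\kappa$-Poincar\'e algebra is a bicrossproduct \cite{MR}, whereas $\U_q(e(2))$ is not \cite{APB}.

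The orthogonal Cayley--Klein (CK) algebras $so_\om(N+1)$, $\om=(\om_1,\dots,\om_N)$, are a natural setting for this problem, since the vanishing of each $\om_m$ is an IW contraction. De Azc\'arraga, del Olmo, P\'erez Bueno and Santander \cite{AOPS} proved that the standard deformation of the flat subfamily $\om_1=0$ is a bicrossproduct. Still for $\om_1=0$, P\'erez Bueno \cite{PB} found one such structure for each vanishing parameter. The case $\om_1\neq0$ was left as a question in \cite{AOPS}, because no deformation of the whole family was available in a basis adapted to the contractions. The relevant Lie bialgebras and their contractions are studied in \cite{BGHOS,GSH}, explicitly for $N\le4$, and contractions of the quantum function algebras in \cite{Zau,GK}.

In this paper we answer that question for every $N$ and $\om$. We define a single family of Hopf algebras $\U_\la(so_\om(N+1))$ which contains both the Drinfel'd--Jimbo algebra and the algebras of \cite{AOPS}. It is a bicrossproduct whenever some $\om_m=0$, whatever the other parameters, and it has no structure of that kind otherwise (Theorem \ref{CK}).

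We also remove the restriction to a particular deformation. Etingof and Kazhdan \cite{EK2} showed that every deformation of an enveloping algebra is the quantisation of a unique Lie bialgebra over the ring of formal power series. We prove that the deformation is a bicrossproduct of an enveloping algebra and a commutative Hopf algebra if and only if this Lie bialgebra splits in the corresponding way (Theorem \ref{crit}).

That a split Lie bialgebra gives rise to \emph{some} bicrossproduct is known from the theory of matched pairs \cite{Maj}. Masuoka \cite{Mas} extended this to cocycle extensions, and the Poisson--Lie counterpart is treated in \cite{EY}. Our task is different: a Hopf algebra is given in advance, for instance as a contraction limit, and we must show that it carries no cocycles. We do so by means of an anti-automorphism, whose existence rests on a theorem of Enriquez and Halbout \cite{EH}.

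Section 2 describes the CK Lie bialgebras and Section 3 their deformation. The two theorems are proved in Section 4. Section 5 contains examples and applies the criterion to arbitrary IW contractions and to all deformations of $iso(p,q)$. An elementary lemma on bicrossproducts is proved in the Appendix.

\section{Cayley--Klein Lie bialgebras and their grading}

\subsection{The CK family and its $r$-matrix}

Let $N\ge2$ and $\om_l=j_l^2$, where the $j_l$ are indeterminates or complex numbers. Put $j_{ab}=j_{a+1}\cdots j_b$ and $\om_{ab}=j_{ab}^2$. The algebra $so_\om(N+1)$ has a basis $J_{ab}$, $0\le a<b\le N$, with non-zero brackets
\begin{equation}
[J_{ab},J_{ac}]=\om_{ab}J_{bc},\qquad [J_{ab},J_{bc}]=-J_{ac},\qquad [J_{ac},J_{bc}]=\om_{bc}J_{ab}
\end{equation}
for $a<b<c$. Let $\p^{(m)}$ be spanned by the $J_{ab}$ with $a<m\le b$. The other generators span the subalgebra
\[
\h^{(m)}=so_{\om_1\dots\om_{m-1}}(m)\oplus so_{\om_{m+1}\dots\om_N}(N+1-m).
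\]
When $\om_m=0$, $\p^{(m)}$ is an abelian ideal.

With $X\wedge Y=X\ot Y-Y\ot X$, consider (cf.\ \cite{BGHOS,GSH})
\begin{equation}\label{r}
r=\sum_{0\le k\le N/2-1}\tau_k\sum_{s=k+1}^{N-k-1}J_{s,N-k}\wedge J_{ks},
\qquad \tau_k=j_{0k}\,j_{N-k,N},
\end{equation}
where $\tau_0=1$, and put $\delta(X)=[X\ot1+1\ot X,r]$.

\begin{lemma}\label{rlem}
The map $\delta$ makes $so_\om(N+1)$ a Lie bialgebra over $\mathbb Q[j_1,\dots,j_N]$. If no $j_l$ vanishes, $r$ is $-i\,j_{0N}$ times the standard $r$-matrix of $so(N+1,\mathbb C)$. If $j_m=0$, then $r\in\h^{(m)}\wedge\p^{(m)}$.
\end{lemma}

\begin{proof}
Suppose that no $j_l$ vanishes. The elements $L_{ab}=J_{ab}/j_{ab}$ form the usual basis of $so(N+1)$, orthonormal for an invariant form. The $L_{k,N-k}$ span a Cartan subalgebra. For $k<s<N-k$ put $X^\pm_{ks}=L_{ks}\pm iL_{s,N-k}$. These commute with $L_{l,N-l}$ for $l<k$, and $[L_{k,N-k},X^\pm_{ks}]=\pm iX^\pm_{ks}$. So the $X^+_{ks}$ and the $\frac12X^-_{ks}$ are dual bases of the two nilpotent subalgebras given by the lexicographic order of the roots. The standard $r$-matrix is therefore
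\[
\tfrac12\sum_{k,s}X^+_{ks}\wedge X^-_{ks}=i\sum_{k,s}L_{s,N-k}\wedge L_{ks}=i\,r/j_{0N}.
\]
The Lie bialgebra axioms are polynomial in the $j_l$, so they hold identically.

If $j_m=0$, only the terms with $k<m\le N-k$ survive in (\ref{r}). In each of them exactly one factor lies in $\p^{(m)}$: the first if $s<m$, the second if $s\ge m$.
\end{proof}

For real $\om$ the Lie bialgebra is real if $\om_{0k}\om_{N-k,N}\ge0$ for $1\le k\le N/2-1$. This always holds if $\om_1\om_N=0$ or $N\le3$, and for $N=4$ it gives the 63 real cases of \cite{GSH}. For the other signs we work over $\mathbb C$.

\subsection{Bicrossed decompositions}

We call a decomposition $\g=\h\oplus\p$ of a Lie bialgebra \emph{bicrossed} if
\begin{equation}\label{bicr}
[\h,\h]\subset\h,\quad[\h,\p]\subset\p,\quad[\p,\p]=0,\quad
\delta(\h)\subset\p\wedge\h,\quad\delta(\p)\subset\p\wedge\p .
\end{equation}
This is a special case of Majid's bicrossed sums \cite{Maj}. By Lemma \ref{rlem}, $\h^{(m)}\oplus\p^{(m)}$ is bicrossed when $\om_m=0$.

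In terms of dimensions, (\ref{bicr}) says that the bracket and $\la\delta$ are homogeneous when $\h$ is dimensionless, $\p$ has the dimension of a momentum and $\la$ has the inverse one. It follows that the map $\theta$, equal to $+1$ on $\h$ and to $-1$ on $\p$, is an isomorphism from $\g$ to $\g^\cop=(\g,-\delta)$.

\section{Deformed CK algebras for arbitrary $N$ and $\om$}

Let $R$ be a commutative $\mathbb Q$-algebra and $K=R[[\la]]$. All our $K$-modules have the form $V[[\la]]$ with $V$ free over $R$. Tensor products, symmetric algebras and enveloping algebras are completed in $\la$. A $K$-linear map which is bijective modulo $\la$ is then bijective. Lie (bi)algebras have finite rank.

A \emph{deformation} of $\U(\g_0)$ is a Hopf algebra $H$ over $K$ with $H/\la H=\U(\g_0)$. Its first-order cocommutator is $\la^{-1}(\Delta-\Delta^{\rm op})$ modulo $\la$, restricted to $\g_0$. The counit and antipode are written $\ve$ and $\gamma$.

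Let $Q$ be the Etingof--Kazhdan functor of an even rational associator. We use the following published results.

\begin{itemize}
\item[(Q1)] \cite[Theorem 1.2]{EK2} For a Lie bialgebra $(\g,\delta)$ over $K$, $Q(\g)$ is a Hopf algebra on the module $\Sym(\g)$. Its structure maps are universal acyclic series, with rational coefficients, in the bracket and in $\la\delta$. The terms free of $\delta$ give $\U(\g)$, and the first-order cocommutator is $\delta$ modulo $\la$. Hence $Q$ is a functor, with $Q(\phi)=\Sym(\phi)$, and it commutes with specialisation of parameters.
\item[(Q2)] \cite[Theorem 2.1]{EK2} If $R$ is a field, $Q$ is an equivalence from the category of Lie bialgebras over $K$ to that of deformations of enveloping algebras.
\item[(Q3)] \cite{EH} There is a Hopf algebra isomorphism $\chi:Q(\g^\cop)\to Q(\g)^\cop$, given by a universal series whose part free of $\delta$ is the identity.
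\item[(Q4)] \cite{EK6} For the standard structure on a complex semisimple Lie algebra, $Q(\g)$ is isomorphic to the Drinfel'd--Jimbo algebra.
\end{itemize}

Suppose that the bracket of a Lie bialgebra $\p$ is zero. A universal map with values in $\Sym(\p)$ then reduces to its part free of $\delta$. Indeed, in any other term the two outputs of the last $\delta$ are symmetrised, which gives zero. Thus $Q(\p)$ is the commutative algebra $\Sym(\p)$, its antipode is $P\mapsto-P$, and $\chi$ is the identity on it.

We now define
\begin{equation}\label{def}
\U_\la(so_\om(N+1)):=Q(so_\om(N+1),\delta),
\end{equation}
with $\delta$ given by (\ref{r}). By (Q1), the monomials in the $J_{ab}$ form a topological basis, and at each order in $\la$ the structure constants are polynomials in the $\om_l$ and $\tau_k$. By Lemma \ref{rlem} and (Q4), when no $\om_l$ vanishes (\ref{def}) is the Drinfel'd--Jimbo algebra $\U_q(so(N+1))$, with $\log q$ a fixed multiple of $\la j_1\cdots j_N$. The other members of the family are its contractions $j_m\to0$. These limits all exist and may be taken in any order.

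\section{Bicrossproduct structure of $\U_\la(so_\om(N+1))$}

We use the conventions of \cite{Maj,AOPS}. Let $A$ and $B$ be Hopf algebras. Suppose that $A$ is a right $B$-module algebra under $\triangleleft$, and that $B$ is a left $A$-comodule coalgebra under $\beta(u)=u^{(1)}\ot u^{(2)}$. A Hopf algebra $H$ is the bicrossproduct $B\bic A$ if $H=B\ot A$ with
\begin{equation}\label{smash}
(ua)(vb)=uv_{(1)}\,(a\triangleleft v_{(2)})b,\qquad
\Delta(ua)=u_{(1)}u_{(2)}^{\ (1)}a_{(1)}\ot u_{(2)}^{\ (2)}a_{(2)} ,
\end{equation}
where $ua$ stands for $u\ot a$. Then $A$ is a Hopf subalgebra and $\pi(ua)=u\ve(a)$ is a Hopf map onto $B$. We call the bicrossproduct \emph{abelian} if, as in \cite{AOPS}, $A$ is commutative and $B=\U(\h)$ for a Lie algebra $\h$ over $K$.

If $R$ is a field and $B\bic A$ is a deformation of $\U(\g_0)$, then $B$ and $A$ reduce modulo $\la$ to Hopf subalgebras of $\U(\g_0)$. By the Milnor--Moore theorem these are $\U(\h_0)$ and $\U(\p_0)$, and $\g_0=\h_0\ltimes\p_0$.

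\subsection{Reflections}

Let $H$ be a deformation of $\U(\h_0\ltimes\p_0)$. Suppose we are given a Hopf subalgebra $A$ deforming the subalgebra $\U(\p_0)$, and a Hopf map $\pi:H\to\U(\h)$ which deforms the projection onto $\U(\h_0)$ and equals $\ve$ on $A$. A \emph{reflection} is a $K$-linear map $x\mapsto x^*$ of $H$ such that
\begin{equation}\label{refl}
\begin{gathered}
(xy)^*=y^*x^*,\qquad \Delta(x^*)=(*\ot*)\Delta x,\qquad \pi(x^*)=\gamma\pi(x),\\
a^*=a\quad(a\in A),\qquad J^*\equiv-J \bmod\la\quad(J\in\h_0).
\end{gathered}
\end{equation}

\begin{proposition}\label{reflprop}
If $H$ has a reflection, it is an abelian bicrossproduct $\U(\h)\bic A$. Conversely, an abelian bicrossproduct has a reflection.
\end{proposition}

\begin{proof}
Let $*$ be a reflection; then $A$ is commutative. Put $\rho=(\pi\ot1)\Delta$.

\smallskip\noindent\emph{Step 1.}
Choose a $K$-linear projection $\xi:H\to A$ which reduces modulo $\la$ to $ua\mapsto\ve(u)a$, for $u\in\U(\h_0)$ and $a\in\U(\p_0)$. The map
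\[
\Psi=(\pi\ot\xi)\Delta:H\to\U(\h)\ot A
\]
reduces to $ua\mapsto u\ot a$, so it is bijective. It satisfies $\Psi(a)=1\ot a$ on $A$, and $(1\ot\Psi)\rho=(\Delta\ot1)\Psi$. Let $E=\Psi^{-1}(\h\ot1+1\ot A)$. Transporting $\rho$ by $\Psi$ and using the counit, we find
\begin{equation}\label{AE}
A=\{x:\rho(x)=1\ot x\},\qquad
E=\{x:\rho(x)=1\ot x+\bar x\ot1\ \text{ for some }\bar x\in\h\}.
\end{equation}
These descriptions remain valid after tensoring with any of our modules. Since $\rho$ is multiplicative, $E$ is closed under commutators, and $x\mapsto\bar x$ is a Lie algebra map of $E$ onto $\h$ with kernel $A$. In particular $[E,A]\subset A$.

\smallskip\noindent\emph{Step 2.}
For $x\in E$ we have $\rho(x^*)=(\gamma\ot*)\rho(x)=1\ot x^*-\bar x\ot1$. Hence $x^*\in E$ and $x+x^*\in A$. As $*$ fixes $A$, it follows that $x^{**}=x$ and
\[
E=A\oplus\fb,\qquad \fb=\{x\in E:x^*=-x\}.
\]
For $x,x'\in\fb$ we have $[x,x']^*=[x',x]$. So $\fb$ is a Lie subalgebra, and $x\mapsto\bar x$ maps it isomorphically onto $\h$. Also $\ve(\fb)=0$, because $\ve(x^*)=\ve\pi(x^*)=\ve(x)$.

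\smallskip\noindent\emph{Step 3.}
Let $x\in\fb$ and $y=\Delta x-x\ot1$. We claim that $y\in A\ot\fb$. Coassociativity gives
\[
(\rho\ot1)\Delta x=(1\ot\Delta)\rho(x)=1\ot\Delta x+\bar x\ot1\ot1 .
\]
Thus $(\rho\ot1)y=1\ot y$, and $y\in A\ot H$ by (\ref{AE}).

Put $z=(1\ot\pi)y\in A\ot\U(\h)$, and apply $1\ot\pi\ot1$ to $(1\ot\Delta)\Delta x=(\Delta\ot1)\Delta x$. Since $(1\ot\pi)\Delta a=a\ot1$ for $a\in A$, the result is
\begin{equation}\label{yz}
(1\ot\rho)y=y_{13}+z_{12}.
\end{equation}
Applying $\pi$ to the last factor gives $(1\ot\Delta)z=z_{13}+z_{12}$. The primitive elements of $\U(\h)$ are those of $\h$, so $z\in A\ot\h$. Now (\ref{yz}) and (\ref{AE}) show that $y\in A\ot E$. Finally,
\[
(1\ot*)y=(*\ot*)y=\Delta(x^*)-x^*\ot1=-y,
\]
which proves the claim.

\smallskip\noindent\emph{Step 4.}
Modulo $\la$, $E$ reduces to $\h_0\oplus\U(\p_0)$ and $\fb$ to $\h_0$. By the Poincar\'e--Birkhoff--Witt theorem, the multiplication $\U(\fb)\ot A\to H$ is bijective. Lemma \ref{app} of the Appendix now gives $H=\U(\fb)\bic A$.

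\smallskip
Conversely, an abelian bicrossproduct is generated by $\U(\h)$ and $A$, subject to $[a,J]=a\triangleleft J$ for $J\in\h$. As $A$ is commutative, $J^*=-J$ and $a^*=a$ define an algebra anti-automorphism. The comodule coalgebra axiom gives $(1\ot\Delta)\beta(J)=\beta(J)_{12}+\beta(J)_{13}$, so $\beta(J)\in A\ot\h$. Since $\Delta J=J\ot1+\beta(J)$, the conditions (\ref{refl}) hold on generators, and hence everywhere.
\end{proof}

\subsection{The criterion}

\begin{theorem}\label{crit}
Let $\g$ be a Lie bialgebra over $K=R[[\la]]$.
\begin{itemize}
\item[\rm(a)] If $\g=\h\oplus\p$ is bicrossed, then $Q(\g)$ is an abelian bicrossproduct $\U(\h)\bic Q(\p)$.
\item[\rm(b)] If $R$ is a field and $Q(\g)$ is an abelian bicrossproduct $B\bic A$, then $\g$ has a bicrossed decomposition $\h\oplus\p$ with $Q(\p)=A$.
\end{itemize}
By {\rm(Q2)}, over a field this covers every deformation of an enveloping algebra.
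\end{theorem}

\begin{proof}
(a) The maps $\p\to\g\to\g/\p\simeq\h$ are Lie bialgebra maps, and the cocommutator of $\g/\p$ is zero. By (Q1) they give a Hopf subalgebra $A=Q(\p)$ and a Hopf map $\pi:Q(\g)\to\U(\h)$ as in Sec.\ 4.1. With $\theta$ as in Sec.\ 2.2, define
\[
*=\gamma\circ\chi\circ Q(\theta).
\]
The map $\chi\circ Q(\theta)$ preserves the product and reverses the coproduct, and $\gamma$ reverses both. So $*$ reverses the product and preserves the coproduct. On $A$, both $Q(\theta)$ and $\gamma$ act as $P\mapsto-P$ and $\chi$ is the identity, so $a^*=a$. On $Q(\g/\p)$, both $Q(\theta)$ and $\chi$ are the identity, so $\pi(x^*)=\gamma\pi(x)$ by naturality. Modulo $\la$, $J^*=-J$ for $J\in\h$. Thus $*$ is a reflection, and Proposition \ref{reflprop} applies.

(b) By (Q2), the inclusion $A\subset Q(\g)$ comes from a Lie bialgebra map $\p\to\g$, which is injective modulo $\la$. So $\p$ is a sub-bialgebra and a direct summand of $\g$, and $A=Q(\p)$.

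Let $*$ be the reflection given by Proposition \ref{reflprop}. Then $\chi^{-1}\circ\gamma^{-1}\circ*$ is a Hopf isomorphism $Q(\g)\to Q(\g^\cop)$ preserving $\Sym(\p)$. By (Q2) it equals $Q(\vartheta)$ for an isomorphism $\vartheta:\g\to\g^\cop$, and $\vartheta(\p)=\p$. Modulo $\la$, $\vartheta$ is $+1$ on $\h_0$ and $-1$ on $\p_0$.

Thus $\vartheta^2$ is an automorphism of $\g$ congruent to the identity. Its square root $\sigma=\exp(\frac12\log\vartheta^2)$ is again an automorphism, commutes with $\vartheta$ and preserves $\p$. So $\theta=\vartheta\sigma^{-1}$ is an involutive isomorphism $\g\to\g^\cop$. On $\p$ it is an involution congruent to $-1$, hence equal to $-1$. Its whole $(-1)$-eigenspace reduces to $\p_0$, and therefore equals $\p$.

Let $\h$ be the $(+1)$-eigenspace. Parity gives
\[
[\h,\h]\subset\h,\qquad[\h,\p]\subset\p,\qquad[\p,\p]\subset\h,\qquad\delta(\h)\subset\p\wedge\h .
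\]
Since $\p$ is a sub-bialgebra, $[\p,\p]\subset\h\cap\p=0$ and $\delta(\p)\subset\p\wedge\p$.
\end{proof}

The criterion cannot be reduced to first order in $\la$. Put $j_1=\la$ in (\ref{def}), with the other $j_l$ non-zero numbers. The first-order data are those of the case $\om_1=0$. But the Lie algebra over $K$ has no non-zero abelian ideal, so by (b) this deformation is not an abelian bicrossproduct.

\subsection{The action and the coaction}

Let $\g=\h\oplus\p$ be a bicrossed Lie bialgebra over $R$, so that its structure constants do not depend on $\la$. Take bases $J_\mu$ of $\h$ and $P_i$ of $\p$. Let $\mathfrak s=\p^*$, with the dual basis $e^i$ and the bracket dual to $\delta|_\p$. Write
\begin{equation}
\delta(J_\mu)=\sum_{i,\nu}d^{\,i}_{\mu\nu}P_i\wedge J_\nu,\qquad
D_{\mu\nu}=\la\sum_id^{\,i}_{\mu\nu}P_i,\qquad X=\la\sum_iP_i\,e^i .
\end{equation}
Below, $\Delta$ and the $J_\mu$ act on the coefficients $P_i$ of $X$, while $\ad X$ and the exponentials of $X$ refer to $\mathfrak s$. The undeformed bracket is $[\ ,\ ]_0$, and $X_1,X_2$ are the copies of $X$ in the two tensor factors. Consider the formulae
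\begin{align}
\Delta X&=\log(e^{X_1}e^{X_2}),\label{f1}\\
\beta(J_\mu)&=\Delta J_\mu-J_\mu\ot1=\sum_\nu(e^{D})_{\mu\nu}\ot J_\nu,\label{f2}\\
-X\triangleleft J_\mu&=[J_\mu,X]=\frac{\ad X}{e^{\ad X}-1}\int_0^1\sum_\nu(e^{tD})_{\mu\nu}\,e^{t\ad X}[J_\nu,X]_0\;dt .\label{f3}
\end{align}
The $P_i$ commute and the $J_\mu$ keep their undeformed brackets, so these formulae determine the whole Hopf structure.

Let $\U(\h)\bic R[P][[\la]]$ be an abelian bicrossproduct which deforms $\U(\g)$ and has first-order cocommutator $\delta$. Write $x_i=\la P_i$ and $\beta(J_\mu)=\sum_\nu T_{\mu\nu}\ot J_\nu$. We call the bicrossproduct \emph{homogeneous} if $\Delta x_k$, $T_{\mu\nu}$ and $[J_\mu,x_k]$ are power series in the $x_i$ with coefficients in $R$.

\begin{proposition}\label{closed}
The bicrossproduct $Q(\g)$ of Theorem \ref{crit} is homogeneous. After a change of generators $P_i\mapsto P_i+O(\la)$, every homogeneous bicrossproduct is given by {\rm(\ref{f1})--(\ref{f3})}. In particular it is isomorphic to $Q(\g)$.
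\end{proposition}

\begin{proof}
For $c\in\mathbb Q^\times$, the substitution $P_i\mapsto cP_i$, $\la\mapsto\la/c$ preserves the bracket and $\la\delta$. It therefore commutes with the structure maps of $Q(\g)$, with $\pi$ and with $*$. So it fixes the unique element of $\fb$ lying over $J_\mu$, which we again call $J_\mu$. It also fixes $x_k$, and hence $\Delta x_k$, $T_{\mu\nu}$ and $[J_\mu,x_k]$. The elements of $A$ or $A\ot A$ fixed for every $c$ are the power series in the $x_i$ over $R$. This proves the first claim.

In a homogeneous bicrossproduct, $\Delta x$ is a formal group law $x\cdot y$ over $R$ with Lie algebra $\mathfrak s$. Passing to exponential coordinates, a change $x\mapsto x+O(x^2)$, gives (\ref{f1}).

Coassociativity and the counit give $T(x\cdot y)=T(x)T(y)$ and $T(0)=1$. So $t\mapsto T(tx)$ is a one-parameter group, and $T$ is the exponential of its linear part. The first-order cocommutator identifies that part as $D$. This is (\ref{f2}).

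Finally, $[J_\mu,\cdot\,]$ is a derivation of $A$. Put
\[
w_\mu(x)=[J_\mu,e^x]\,e^{-x}=\frac{e^{\ad x}-1}{\ad x}\,[J_\mu,x].
\]
This series has no constant term, and its linear part is $[J_\mu,x]_0$. The identity $\Delta[J_\mu,e^x]=[\Delta J_\mu,\Delta e^x]$ reads
\[
w_\mu(x\cdot y)=w_\mu(x)+\sum_\nu T_{\mu\nu}(x)\,e^{\ad x}w_\nu(y).
\]
Replace $(x,y)$ by $(tx,sx)$ and differentiate at $s=0$:
\[
\frac{d}{dt}\,w_\mu(tx)=\sum_\nu T_{\mu\nu}(tx)\,e^{t\ad x}[J_\nu,x]_0 .
\]
Integration from $0$ to $1$ gives (\ref{f3}).
\end{proof}

\subsection{The CK family}

\begin{theorem}\label{CK}
Let $N\ge2$ and let $\om$ be arbitrary.
\begin{itemize}
\item[\rm(a)] For each $m$ with $\om_m=0$,
\[
\U_\la(so_\om(N+1))=\U(\h^{(m)})\bic\U_\la(\p^{(m)}),
\]
where $\U_\la(\p^{(m)})$ is commutative with coproduct {\rm(\ref{f1})}, the coaction is {\rm(\ref{f2})} and the action is {\rm(\ref{f3})}. This decomposition is polynomial in the remaining $j_l$, and so commutes with all further contractions.
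\item[\rm(b)] For $\om_1=0$, $\U_\la(so_\om(N+1))$ is isomorphic to the Hopf algebra $\U_\la(iso_{\om_2\dots\om_N}(N))$ of \cite{AOPS}.
\item[\rm(c)] If no $\om_l$ vanishes, no deformation of $\U(so_\om(N+1))$ is an abelian bicrossproduct with $A\neq K$. If moreover $N\ne3$, none is a bicrossproduct of any two non-trivial factors.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Take $R=\mathbb Q[j_1,\dots,j_N]/(j_m)$. By Lemma \ref{rlem}, $\h^{(m)}\oplus\p^{(m)}$ is bicrossed over $R$. Apply Theorem \ref{crit}(a) and Proposition \ref{closed}, and then specialise the $j_l$.

(b) For $j_1=0$ only the term $k=0$ survives in (\ref{r}), so $r=\sum_{s=1}^{N-1}J_{sN}\wedge P_s$ with $P_s=J_{0s}$. The algebra of \cite{AOPS} is an abelian bicrossproduct with this first-order cocommutator. Their eqs.\ (4.2) and (4.5) show that it is homogeneous. So Proposition \ref{closed} applies.

(c) A bicrossproduct structure gives an ideal $\p_0$ of $so_\om(N+1)$. It is non-zero if $A\ne K$, proper if $B\ne K$, and abelian if $A$ is commutative. But $so_\om(N+1)$ is semisimple, and it is simple for $N\ne3$.
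\end{proof}

For $\om_1=0$, parts (a) and (b) give the theorem of \cite{AOPS} when $m=1$, and the decompositions of the kind found in \cite{PB} when $m>1$. They also show that the algebras of \cite{AOPS} are contractions of $\U_q(so(N+1))$ in every dimension.

\section{Applications}

\subsection{Two examples}

For $N=2$ and $m=1$ we have $[e^1,e^2]=e^1$ and $D=-\la P_2$. In terms of $\tilde P_1=P_1(1-e^{-\la P_2})/(\la P_2)$, eq.\ (\ref{f3}) gives
\[
[J_{12},P_2]=-\om_2\tilde P_1,\qquad
[J_{12},\tilde P_1]=\frac{1-e^{-2\la P_2}}{2\la}+\frac\la2\,\om_2\tilde P_1^2 ,
\]
in agreement with \cite{AOPS}.

A curved example is the $(3+1)$-dimensional Newton--Hooke algebra, $\om=(\tau^2,0,1,1)$. Put $P_0=J_{01}$, $P_i=J_{0,i+1}$, $K_i=J_{1,i+1}$ and $(J_1,J_2,J_3)=(J_{34},-J_{24},J_{23})$. Then
\[
r=K_3\wedge P_0-J_2\wedge P_1+J_1\wedge P_2+\tau J_3\wedge K_1 .
\]
Theorem \ref{CK} with $m=2$ gives a bicrossproduct of $\U(\mathbb R\oplus so(3))$ and the commutative algebra generated by the three momenta and the three boosts. In the basis $(P_0,J_1,J_2,J_3)$ the coaction is the exponential of
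\[
D=\la\begin{pmatrix}
-P_3&-\tau^2K_2&\tau^2K_1&\tau P_1\\
-K_2&-P_3&\tau K_1&P_1\\
K_1&-\tau K_1&-P_3&P_2+\tau K_3\\
0&0&0&-\tau K_2
\end{pmatrix}.
\]
At $\tau=0$ this is the deformed Galilei algebra of \cite{AOPS}.

\subsection{Arbitrary IW contractions}

Let $(\g,\delta)$ be any real or complex Lie bialgebra with $\delta\neq0$. Let $\h$ be a subalgebra and $\p$ a complementary subspace. Write $\delta=\delta_{-1}+\delta_0+\delta_1+\delta_2$, where $\delta_d$ raises the number of factors in $\p$ by $d$. Let $n$ be the largest index with $\delta_n\ne0$.

After the generators of $\p$ are multiplied by $j$, the bracket and $j^n\delta$ are polynomial in $j$. No other power of $j$ gives the cocommutator a finite non-zero limit (cf.\ \cite{BGHOS}). Applying $Q$ gives a family of Hopf algebras, equal for $j\neq0$ to $Q(\g)$ with $\la$ replaced by $j^n\la$. Its member at $j=0$ is the contraction $Q(\h\ltimes\p,\delta_n)$.

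\begin{corollary}
This contraction is an abelian bicrossproduct, with factors reducing to $\U(\h)$ and $\U(\p)$, if and only if $n=1$; that is, if and only if $\delta(\h)\subset\h\wedge\g$ and $\delta_1\ne0$.
\end{corollary}

\begin{proof}
If $n=1$, the contracted Lie bialgebra satisfies (\ref{bicr}), and Theorem \ref{crit}(a) applies. Conversely, in such a bicrossproduct $\Delta J-J\ot1\in A\ot\h$ and $\Delta A\subset A\ot A$. So the first-order cocommutator $\delta_n$ maps $\h$ into $\p\wedge\h$ and $\p$ into $\p\wedge\p$, which forces $n=1$.
\end{proof}

The contraction of $\U_q(su(2))$ along its Cartan subalgebra has $n=0$. This accounts for the exception $\U_q(e(2))$ noted in \cite{APB}.

\subsection{All deformations of $iso(p,q)$}

Let $\g_0=iso(p,q)=\h\ltimes\p$ with $p+q\ge4$. Zakrzewski \cite{Zak} proved that every cocycle $\g_0\to\g_0\wedge\g_0$ is the coboundary of a unique $r$. He also showed that there are no non-zero $\h$-maps between $\p$ and $\h\simeq\p\wedge\p$. Order by order, a cocommutator on $\g_0[[\la]]$ therefore comes from a unique $r=r_0+r_1+r_2$, where $r_d$ has $d$ factors in $\p$. For these algebras nothing needs to be assumed about the commutativity of the factors.

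\begin{corollary}
A deformation $Q(\g)$ of $\U(\g_0)$ is a bicrossproduct $B\bic A$, with $A$ reducing to $\U(\p)$, if and only if $\g\simeq\g_0[[\la]]$ as a Lie algebra and
\[
r_0=0,\qquad r_2=[v,r_1]\quad\text{for some }v\in\p[[\la]].
\]
\end{corollary}

\begin{proof}
If these conditions hold, the automorphism $e^{-\ad v}$ takes $r$ to $r_1$, for which $\h\oplus\p$ is bicrossed. So Theorem \ref{crit}(a) applies.

Conversely, by (Q2) the maps $A\to Q(\g)\to B$ come from Lie bialgebra maps $\fa\to\g\to\mathfrak k$ with zero composite. This sequence is short exact, because it is so modulo $\la$. By Whitehead's lemmas, the semisimple algebra $\h$ lifts to $\g$, and $\fa\simeq\p[[\la]]$ as an $\h$-module. The bracket of $\fa$ is an $\h$-map, so it vanishes. Hence $\g\simeq\g_0[[\la]]$. Under any such identification $\fa=\p[[\la]]$, since there is no non-zero $\h$-map $\p\to\h$.

As $\fa$ is a sub-bialgebra, $[P,r_0]=0$ for all $P\in\p$. Since $\h$ acts faithfully on $\p$, this gives $r_0=0$. So the cocommutator of $\mathfrak k$ is zero, and the bicrossproduct is abelian. By Theorem \ref{crit}(b), $\g$ has a bicrossed decomposition $\h'\oplus\p[[\la]]$. Since $H^1(\h,\p)=0$, we have $\h'=e^{\ad v}\h[[\la]]$ for some $v\in\p[[\la]]$. Then $\h\oplus\p$ is bicrossed for
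\[
e^{-\ad v}r=r_1+(r_2-[v,r_1]).
\]
So $r_2-[v,r_1]\in(\p\wedge\p)[[\la]]$ is $\h$-invariant, and therefore zero.
\end{proof}

For instance, the quantisation of any $r$-matrix in $\h\wedge\p$ is a bicrossproduct. This includes the time-like, space-like and light-like $\kappa$-deformations. The quantisation of $r=P_1\wedge P_2$ is not a bicrossproduct over the translations.

\section{Conclusions}

Throughout the CK family, and not only in its flat part, each vanishing parameter gives the standard deformation a bicrossproduct structure. These structures are compatible with all further contractions, and they are absent in the semisimple case. The underlying reason is a symmetry: changing the sign of the contracted generators reverses the coproduct, and this removes the cocycles of the extension. Theorem \ref{crit} shows that, for any deformation, such a symmetry is also necessary.

Three limitations should be noted. When no $\om_l$ vanishes, the structure constants of (\ref{def}) are given by the Etingof--Kazhdan series and not in closed form. For the signs excluded at the end of Sec.\ 2.1, the deformation has complex coefficients. Finally, Theorem \ref{crit} concerns abelian bicrossproducts. We have treated arbitrary factors only for the simple CK algebras and for $iso(p,q)$, and we have not proved a general criterion for them.

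\appendix
\renewcommand{\thesection}{Appendix:}
\section{Recognising a bicrossproduct}

\begin{lemma}\label{app}
Let $A$ be a commutative Hopf subalgebra of $H$, and let $\fb\subset\ker\ve$ be closed under commutators. Suppose that $[\fb,A]\subset A$, that $\Delta J-J\ot1\in A\ot\fb$ for $J\in\fb$, and that the multiplication $\U(\fb)\ot A\to H$ is bijective. Then $H=\U(\fb)\bic A$, with $a\triangleleft J=[a,J]$ and $\beta(J)=\Delta J-J\ot1$.
\end{lemma}

\begin{proof}
For $u\in B=\U(\fb)$, let $u_{(1)}\ot u_{(2)}$ and $\gamma(u)$ refer to the Hopf structure of $B$ in which $\fb$ is primitive. The symbol $\Delta$ remains the coproduct of $H$. Define
\[
a\triangleleft u=\gamma(u_{(1)})\,a\,u_{(2)},\qquad
\beta(u)=(\gamma(u_{(1)})\ot1)\,\Delta(u_{(2)}).
\]
The first formula extends the action of $\fb$ on $A$ by derivations. So $A$ is a module algebra, and the product is that of (\ref{smash}).

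The second formula gives $\Delta u=(u_{(1)}\ot1)\beta(u_{(2)})$, and hence
\[
\beta(uv)=(u^{(1)}\triangleleft v_{(1)}\ot u^{(2)})\,\beta(v_{(2)}).
\]
By induction on the degree, $\beta(B)\subset A\ot B$. The coproduct is thus that of (\ref{smash}). The definition also gives $(\ve\ot1)\beta(u)=u$ and $(1\ot\ve)\beta(u)=\ve(u)1$.

It follows that $\xi(ua)=\ve(u)a$ and $\pi(ua)=u\ve(a)$ are coalgebra maps. Since $\beta$ is the restriction of $(\xi\ot1)\Delta$ to $B$, it is a coaction. Applying $\xi\ot\pi\ot\pi$ to $(1\ot\Delta)\Delta u=(\Delta\ot1)\Delta u$ gives
\[
u^{(1)}\ot(u^{(2)})_{(1)}\ot(u^{(2)})_{(2)}
=u_{(1)}^{\ (1)}u_{(2)}^{\ (1)}\ot u_{(1)}^{\ (2)}\ot u_{(2)}^{\ (2)} ,
\]
so $B$ is a comodule coalgebra.
\end{proof}

\end{document}
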